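\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Families of proper maps and embeddings]
{Families of proper holomorphic maps and embeddings of Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{J_b\}_{b\in B}$ be a continuous family of Stein structures on a smooth manifold $X$ of
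dimension $2n$, where $B$ is any metrisable space. We prove that there is a continuous family of
proper holomorphic maps $(X,J_b)\to\CC^{n+1}$ if and only if $\{J_b\}$ is tame. In this case there
are also continuous families of proper holomorphic embeddings into $\CC^{6n+1}$ and of proper
pluriharmonic maps to $\RR^{n+1}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the theorems of Remmert, Narasimhan \cite{Narasimhan} and Bishop \cite{Bishop}, a Stein manifold
of dimension $n$ is a closed complex submanifold of a Euclidean space, and it admits a proper
holomorphic map to $\CC^{n+1}$. We determine when this remains true for a family of Stein structures
$\{J_b\}_{b\in B}$ on a smooth manifold $X$, with maps depending continuously on $b$.

For open Riemann surfaces, families of proper maps were asked for by Forstneri\v c
\cite[Problem 8.7 (a)]{FRunge}. Drinovec Drnov\v sek and Kali\v snik \cite{DK} constructed such maps
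to $\CC^2$ over any metrisable space $B$, and Alarc\'on and Forstneri\v c \cite{AF} obtained proper
immersions when $B$ is a compact Euclidean neighbourhood retract. In higher dimensions the
$J_b$-convex hull of a compact set can explode as $b$ varies. Forstneri\v c and
Sigur{\dh}ard\'ottir \cite{FS} discovered this, called a family \emph{tame} if it does not happen, and
proved the Oka principle for tame families. Every family of open Riemann surfaces is tame; further
examples are given by Forstneri\v c and L\'arusson \cite{FL}.

Our main result is a Remmert--Bishop--Narasimhan theorem for families:

\begin{theorem}\label{thm:main}
Let $X$ be a smooth connected manifold of dimension $2n\ge2$, $B$ a metrisable space, and
$J=\{J_b\}_{b\in B}$ a continuous family of Stein structures on $X$. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item The family $J$ is tame.
\item There is a continuous map $F:B\times X\to\CC^{n+1}$ such that
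$F(b,\cdot):(X,J_b)\to\CC^{n+1}$ is a proper holomorphic map for every $b\in B$.
\item There is a continuous map $E:B\times X\to\CC^{6n+1}$ such that
$E(b,\cdot):(X,J_b)\to\CC^{6n+1}$ is a proper holomorphic embedding for every $b\in B$.
\end{enumerate}
\end{theorem}

The terminology is explained in Section \ref{sec:prelim}. Families of properly immersed complex
submanifolds of a Stein manifold were known to be tame \cite[Example 5.12]{FS}, and the theorem
shows that there are no other tame families. The target dimensions do not depend on $B$, which
may be infinite dimensional.

The number $n+1$ is optimal, since the ball in $\CC^n$ has no proper holomorphic map to $\CC^n$.
We do not determine the optimal embedding dimension, and we do not expect it to be $6n+1$.
By Example \ref{ex:lower} it is at least $2n-1$. In particular, the embedding theorem of Eliashberg,
Gromov \cite{EG} and Sch\"urmann \cite{Schurmann}, with target dimension $\lfloor 3n/2\rfloor+1$,
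fails for families when $n\ge5$.

The maps in (b) can be chosen to approximate a given family. Using a space of maps as the parameter
space, we find that all holomorphic maps can be made proper simultaneously:

\begin{corollary}\label{cor:contractible}
Let $X$ be a connected Stein manifold of dimension $n\ge1$, and let $N>n$. There is a homotopy
$H_t:\cO(X,\CC^N)\to\cO(X,\CC^N)$, $t\in[0,1]$, such that $H_0$ is the identity and $H_t(f)$ is
proper for every $f$ and every $t>0$. The space of proper holomorphic maps $X\to\CC^N$ is contractible
in the compact-open topology.
\end{corollary}

\begin{proof}
Let $\tau$ be an exhaustion function on $X$ as in Section \ref{sec:prelim}. Apply Theorem
\ref{thm:approx} to the constant family over $B=\cO(X,\CC^N)\times(0,1]$. It gives proper maps
$X\to\CC^{n+1}$, continuous in $(f,t)$, which differ from the first $n+1$ components of $f$ by less than
$t$ on $\{\tau\le 1/t\}$. Appending the remaining components of $f$ defines $H_t(f)$, and
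$H_0(f)=f$ is a continuous extension. The homotopy preserves the subspace of proper maps, so $H_1$
is a homotopy inverse of its inclusion into the vector space $\cO(X,\CC^N)$.
\end{proof}

Proper harmonic maps to $\RR^2$ exist on the disc \cite{FG}, on every open Riemann surface
\cite{AL,AW}, and on families of such surfaces \cite{DK}. We prove the corresponding result in
every dimension, with arbitrarily fast growth:

\begin{theorem}\label{thm:pluri}
Let $X$, $B$ and $J$ be as in Theorem \ref{thm:main}, with $J$ tame. For every continuous function
$\lambda:B\times X\to\RR$ there are continuous functions $f_0,\ldots,f_n:B\times X\to\CC$,
holomorphic on each $(X,J_b)$, such that
\[
\max\{\Re f_0,\ldots,\Re f_n\}>\lambda\quad\text{on }B\times X.
\]
In particular, there are continuous families of proper pluriharmonic maps $(X,J_b)\to\RR^{n+1}$ and
of proper holomorphic maps $(X,J_b)\to(\CC^*)^{n+1}$.
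\end{theorem}

Even for a single Stein manifold, the best earlier bound known to us is $2n$ in place of $n+1$.
It follows from Forstneri\v c's theorem on proper immersions into Stein manifolds with the
(volume) density property \cite{FDensity}. He asks there whether codimension one suffices for proper
maps, and Theorem \ref{thm:pluri} confirms this for the targets $(\CC^*)^N$. The dimension is again
optimal. A proper pluriharmonic map $\CC^n\to\RR^n$ would be the real part of a proper, hence
surjective, holomorphic map $f:\CC^n\to\CC^n$, and then $f^{-1}(i\RR^n)$ could not be compact.

The construction in \cite{DK} rests on the fact that holomorphic convexity in a surface is a
topological property, which has no analogue for $n>1$. We follow instead Bishop's scheme
\cite{Bishop} of finding an almost proper map to $\CC^n$ and adding one more function. Bishop
obtains that map by generic choices on the given manifold. Our main idea is to make all generic
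choices once, on abelian varieties, independently of $X$ and $B$. We pull back fixed theta functions
by a large multiple $MG$ of an auxiliary immersion $G$. At scale $1/M$ the image of $G$ looks like an
affine subspace, so only a finite dimensional family of local models occurs, however large $B$ is.
This rescaling is in the spirit of Donaldson's work on high powers of positive line bundles
\cite{Donaldson}. A second use of theta functions gives maps that are embeddings off a discrete set.
All remaining conditions are convex and are met by partitions of unity.

\section{Preliminaries}\label{sec:prelim}

Let $\NN=\{1,2,\ldots\}$. We write $|\cdot|$ for the Euclidean norm and
$\CC^\infty=\bigcup_N\CC^N$ for the space of finitely supported sequences. Throughout, $X$ is a
smooth, connected, second countable, noncompact manifold of dimension $2n$, and $B$ is a metrisable
space. For a map $f$ on $B\times X$ and a set $K\subset B\times X$ we put $f_b=f(b,\cdot)$ and
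$K_b=\{x:(b,x)\in K\}$. Differentials are always taken in the variable $x$.

\begin{definition}
A \textbf{continuous family of Stein structures} on $X$ is a family $J=\{J_b\}_{b\in B}$ of smooth
integrable complex structures, continuous in $b$ for the topology of $C^\infty$ convergence on compact
sets, such that each $(X,J_b)$ is Stein. It is \textbf{tame} if, for every compact set $K\subset X$,
each point of $B$ has a neighbourhood $U$ such that the $\cO(X,J_b)$-convex hulls of $K$, $b\in U$,
lie in one compact set. We denote by $\cO_J$ the algebra of continuous functions
$f:B\times X\to\CC$ such that $f_b\in\cO(X,J_b)$ for every $b$.
\end{definition}

By \cite[Proposition 5.3]{FS}, this notion of tameness agrees with the original one, which asks for
upper semicontinuity of the hulls. Interior elliptic estimates and the Arzel\`a--Ascoli theorem show
that the $x$-derivatives of every $f\in\cO_J$ are continuous on $B\times X$.

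\begin{example}\label{ex:lower}
Let $X=\CC^n$ and $B=\mathbb{CP}^{n-1}$. For a line $\ell\in B$, let $J_\ell$ be multiplication
by $-i$ on $\ell$ and by $i$ on $\ell^\perp$. Round balls are holomorphically convex for each
$J_\ell$, so the family is tame. If $x$ is the positive generator of $H^2(B;\ZZ)$, the complex
vector bundle $T\to B$ with fibres $(T_0X,J_\ell)$ has total Chern class $(1+x)/(1-x)$.
A continuous family of holomorphic immersions into $\CC^N$ embeds $T$ in the trivial bundle of
rank $N$. The quotient has total Chern class $(1-x)/(1+x)$, whose coefficient at $x^{n-1}$ is nonzero.
Hence $N\ge 2n-1$.
\end{example}

Fix a smooth exhaustion function $\tau:X\to[0,\infty)$ with minimum $0$. A \textbf{positive function
on $B$} will always be continuous. For such a function $r$ we put
\[
K(r)=\{(b,x)\in B\times X:\tau(x)\le r(b)\}.
\]
We write $r\prec r'$ if the $\cO(X,J_b)$-convex hull of $K(r)_b$ lies in $\{\tau<r'(b)\}$ for every
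$b$. The projection $K(r)\to B$ is a closed map. Hence, given a closed subset $Z\subset K(r)$ and a strict
inequality between continuous functions on $Z$, the set of those $b$ for which it holds on all of $Z_b$
is open.

\begin{proposition}\label{prop:majorant}
Let $P\subset B\times(0,\infty)$. Suppose that each point of $B$ has a neighbourhood $U$ such that
$U\times[t_U,\infty)\subset P$ for some $t_U>0$. Then $P$ contains the graph of a positive function
on $B$.
\end{proposition}

\begin{proof}
Take $\sum\chi_Ut_U$, where $\{\chi_U\}$ is a locally finite partition of unity subordinate to these
neighbourhoods. At each point $b$ this sum is at least $t_U$ for some $U$ containing $b$.
\end{proof}

In particular, a continuous real function on $B\times X$ is bounded above on $K(r)$ by a positive
function on $B$. If $J$ is tame, then for every $r$ there is $r'$ with $r\prec r'$.

The next result is a form of \cite[Corollary 6.4]{FS}. We prove it for our parameter spaces.

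\begin{proposition}\label{prop:extension}
Let $J$ be tame, $b_0\in B$ and $\varphi\in\cO(X,J_{b_0})$. Then there is $f\in\cO_J$ with
$f_{b_0}=\varphi$.
\end{proposition}

\begin{proof}
Let $K\subset X$ be compact, and let $\rho$ be a smooth strongly $J_{b_0}$-plurisubharmonic
exhaustion function. Choose $\Omega=\{\rho<c\}$ containing the $\cO(X,J_b)$-convex hulls of $K$ for all
$b$ near $b_0$. For $b$ close to $b_0$, the form $\omega_b=i\partial_b\bar\partial_b\rho$ is K\"ahler
near $\overline\Omega$, and $(\Omega,J_b)$ is Stein. There is a constant $C$ with
$C\omega_b+\operatorname{Ric}(\omega_b)\ge\omega_b$ on $\Omega$ for all such $b$. H\"ormander's
theorem \cite[Chapter VIII, \S6]{Demailly} gives functions $v_b$ on $\Omega$ with
$\bar\partial_bv_b=\bar\partial_b\varphi$ and
\[
\int_\Omega|v_b|^2e^{-C\rho}\omega_b^n\le
\int_\Omega|\bar\partial_b\varphi|_{\omega_b}^2e^{-C\rho}\omega_b^n .
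\]
As $b\to b_0$ we have $\bar\partial_b\varphi\to0$ in $C^\infty(\overline\Omega)$, so $v_b\to0$
uniformly on $K$ by interior elliptic estimates. By the Oka--Weil theorem, $\varphi-v_b$ is a uniform
limit on $K$ of functions in $\cO(X,J_b)$.

Since $b_0$, $\varphi$ and $K$ were arbitrary, the closed subspaces $\cO(X,J_b)$ of the Fr\'echet space
$C(X)$ depend lower semicontinuously on $b$. This remains so if the value at $b_0$ is replaced by
$\{\varphi\}$. By Michael's theorem \cite{Michael}, a lower semicontinuous map from a paracompact
space to the nonempty closed convex subsets of a Fr\'echet space has a continuous selection.
\end{proof}

\begin{proposition}\label{prop:convex}
Let $J$ be tame, and let $\mathcal C_b\subset\cO(X,J_b)^k$, $b\in B$, be nonempty convex sets
such that $\{b:f_b\in\mathcal C_b\}$ is open for every $f\in\cO_J^k$. Then there is $f\in\cO_J^k$ with
$f_b\in\mathcal C_b$ for all $b\in B$.
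\end{proposition}

\begin{proof}
These open sets cover $B$ by Proposition \ref{prop:extension}. Combine the corresponding maps by a
subordinate locally finite partition of unity on $B$.
\end{proof}

We now turn to theta functions. For $N,q\in\NN$ let $V(N,q)$ be the space of entire functions on
$\CC^N$ satisfying
\[
\Theta(z+a)=e^{2\pi z\cdot\bar a+\pi|a|^2}\Theta(z),\qquad a\in q\,\ZZ[i]^N,
\]
and put $V(N)=\bigcup_qV(N,q)$. Any finitely many elements of $V(N)$ lie in a common $V(N,q)$, and
restriction to $\CC^N$ maps $V(N+1)$ into $V(N)$. For $\Theta\in V(N,q)^k$ the function
\[
\|\Theta\|(z)=|\Theta(z)|\,e^{-\pi|z|^2}
\]
is periodic under the lattice $q\,\ZZ[i]^N$, and hence bounded.

The substitution $z=q\zeta$ identifies $V(N,q)$ with the space of sections of the $q^2$-th power of a
fixed positive line bundle on $\CC^N/\ZZ[i]^N$. So it is finite dimensional. The third and all higher
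powers of this bundle are very ample by Lefschetz's theorem \cite[Chapter 4]{BL}. Multiplying sections,
we see that if $q^2\ge3m$, then the functions in $V(N,q)$ take arbitrary values at any $m$ points
which are distinct modulo $q\,\ZZ[i]^N$.

The following statement is an instance of the familiar principle that nonisolated zeros occur in
infinite codimension. Finite sets count as countable.

\begin{proposition}\label{prop:generic}
Let $\gamma:\CC^d\times\CC^k\to\CC^N$ and $\eta:\CC^d\times\CC^k\to\CC^k$ be holomorphic. If $q$ is
large, then almost every $\Theta\in V(N,q)^k$ has the property that
\[
\{\gamma(p,\zeta):\zeta\in\CC^k,\ \Theta(\gamma(p,\zeta))+\eta(p,\zeta)=0\}
\]
is countable for every $p\in\CC^d$.
\end{proposition}

\begin{proof}
Let $q^2\ge3(d+1)$. Let $W\subset\CC^d\times(\CC^k)^{d+1}$ be the open set of all
$(p,\zeta_0,\ldots,\zeta_d)$ such that the points $\gamma(p,\zeta_j)$ are distinct modulo
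$q\,\ZZ[i]^N$. The map
\[
V(N,q)^k\times W\to(\CC^k)^{d+1},\qquad
(\Theta,p,\zeta_0,\ldots,\zeta_d)\mapsto\big(\Theta(\gamma(p,\zeta_j))+\eta(p,\zeta_j)\big)_{j=0}^d
\]
is a submersion. By Sard's theorem, for almost every $\Theta$ its zero set in $W$ is empty or a complex
manifold of dimension $d$. Suppose that for such $\Theta$ the set in the statement is uncountable for
some $p$. Then $\{\zeta:\Theta(\gamma(p,\zeta))+\eta(p,\zeta)=0\}$ has an irreducible component $Y$ with
$\gamma(p,Y)$ uncountable. Thus $W\cap(\{p\}\times Y^{d+1})$ is nonempty and has dimension at least
$d+1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:theta}
\begin{enumerate}[\rm (1)]
\item There are maps $\Theta_t\in V(\lfloor t\rfloor)^n$, $t\in[n,\infty)$, whose zero sets meet every
complex affine subspace of dimension $n$ in a countable set, such that for all integers $N'>N\ge n$
the restrictions $\Theta_t|_{\CC^N}$, $t\in[N,N']$, form a continuous path in some $V(N,q)^n$.
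\item There are maps $\Psi_l\in V(n+1)^{2n}$, $l\in\NN$, with the following property. Put
$\Psi(z)c=\sum_lc_l\Psi_l(z)$ for $c\in\CC^\infty$. Then for every complex subspace
$S\subset\CC^\infty$ of dimension at most $n$ the set
\[
Z(S)=\{z\in\CC^{n+1}:\Psi(z)c=0\text{ for some }c\in S\setminus\{0\}\}
\]
is countable.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Call a map \emph{good} if its zero set has the stated property. In Proposition
\ref{prop:generic} let $k=n$, let $p$ range over the affine maps $\CC^n\to\CC^N$, and put
$\gamma(p,\zeta)=p(\zeta)$ and $\eta=0$. This shows that for large $q$ almost every element of
$V(N,q)^n$ is good. Choose a good $\Theta_n$.

Suppose that $\Theta_N$ has been chosen. Apply the proposition again, with parameters
$p:\CC^n\to\CC^N\subset\CC^{N+1}$ and $c\in\CC$, and with $\eta=c\,\Theta_N(p(\zeta))$. We obtain a good
$\Theta_{N+1}\in V(N+1)^n$ such that $\Theta_{N+1}|_{\CC^N}+c\,\Theta_N$ is good for every $c$.
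For $0<s<1$ put $\Theta_{N+s}=(1-s)\Theta_N+s\,\Theta_{N+1}|_{\CC^N}$.

(2) Suppose that $\Psi_1,\ldots,\Psi_m$ have been chosen so that the assertion holds for all
$S\subset\CC^m$; this is trivial for $m=0$. Choose $\Psi_{m+1}$ by Proposition \ref{prop:generic} with
$k=2n$,
\[
\zeta=(z,\xi)\in\CC^{n+1}\times\CC^{n-1},\qquad\gamma(p,\zeta)=z,\qquad\eta(p,\zeta)=\Psi(z)p(\xi),
\]
where $p$ ranges over the affine maps $\CC^{n-1}\to\CC^m$. If $S\subset\CC^{m+1}$ is not contained in
$\CC^m$, then its vectors with last coordinate $1$ are the vectors $(p(\xi),1)$ for one such $p$. Hence
$Z(S)$ is the union of $Z(S\cap\CC^m)$ and a countable set.
\end{proof}

\section{Construction of proper maps on tame families}\label{sec:maps}

Unless stated otherwise, $J$ is tame from now on.

\begin{definition}
Let $r\prec r'$ and $A$ be positive functions on $B$. A map $h\in\cO_J^n$ has a \textbf{barrier of
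height $A$ between $r$ and $r'$} if, for every $b\in B$, no connected subset of
$\{x\in K(r')_b:|h_b(x)|\le A(b)\}$ meets both $K(r)_b$ and $\{\tau=r'(b)\}$.
\end{definition}

We begin by reducing the problem to the construction of barriers. This is a parametric form of the
last step of Bishop's proof.

\begin{proposition}\label{prop:reduction}
Let $r_1\prec r_2\prec\cdots$ and $c_1\le c_2\le\cdots$ be positive functions on $B$ with $r_j\ge j$.
Suppose that $h\in\cO_J^n$ satisfies, for every $j\in\NN$:
\begin{enumerate}
\item[$(a)_j$] $|h|<c_j$ on $K(r_j)$,
\item[$(b)_j$] $h$ has a barrier of height $c_j$ between $r_j$ and $r_{j+1}$.
\end{enumerate}
Then for every $g_0\in\cO_J$ and every positive function $\epsilon\le1$ on $B$ there is $g\in\cO_J$
such that $|g-g_0|<\epsilon$ on $K(r_1)$ and
\[
\max\{|h|,\Re g\}>c_j\quad\text{on }\{r_{j+1}\le\tau\le r_{j+2}\},\qquad j\in\NN.
\]
\end{proposition}

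\begin{proof}
We choose $g_1,g_2,\ldots\in\cO_J$ inductively so that
\begin{enumerate}[\rm (i)]
\item $|g_j|<2^{-j}\epsilon$ on $K(r_j)$,
\item $\Re g_j>-2^{-j}$ on $\{|h|\le c_j\}\cap K(r_{j+2})$,
\item $\Re(g_0+\cdots+g_j)>c_j+1$ on $\{|h|\le c_j\}\cap\{r_{j+1}\le\tau\le r_{j+2}\}$.
\end{enumerate}
These conditions are convex in $g_j$ and open in $b$. By Proposition \ref{prop:convex} it is enough to
satisfy them for a fixed $b$, which we drop from the notation.

The compact set $Y=K(r_{j+1})\cap\{|h|\le c_j\}$ contains $K(r_j)$ by $(a)_j$. By $(b)_j$, none of its
components meets both $K(r_j)$ and $\{\tau=r_{j+1}\}$. Components and quasicomponents of a compact
Hausdorff space coincide, so $Y$ has an open and closed subset $P$ with
$K(r_j)\subset P\subset\{\tau<r_{j+1}\}$. Let $Z$ be the intersection of $\{|h|\le c_j\}$ with the
holomorphically convex hull of $K(r_{j+2})$. Then $Z$ is compact and holomorphically convex, and $P$ is
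open and closed in $Z$. Consider the function equal to $0$ near $P$ and to a large positive constant
near $Z\setminus P$. A close Oka--Weil approximation of it satisfies (i)--(iii).

By (i), the series $g=\sum_{j\ge0}g_j$ converges locally uniformly on $B\times X$, and
$|g-g_0|<\epsilon$ on $K(r_1)$. Take a point with $r_{j+1}\le\tau\le r_{j+2}$ and $|h|\le c_j$. There
(iii) applies to the index $j$, and (ii) applies to all larger indices. Hence $\Re g>c_j$ at this point.
\end{proof}

To build barriers we need an auxiliary map, for which the number of components is irrelevant.

\begin{proposition}\label{prop:G}
Let $r\prec r'$. There is a map $G:B\times X\to\CC^\infty$ with components in $\cO_J$ such that:
\begin{enumerate}[\rm (1)]
\item each point of $B$ has a neighbourhood $U$ with $G(U\times X)\subset\CC^N$ for some $N$,
\item $G_b$ is an injective immersion on $K(r')_b$ for every $b\in B$,
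\item $|G|<1$ on $K(r)$ and $|G|>2$ on $\{\tau=r'\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $b$. Since $r\prec r'$, there are finitely many $J_b$-holomorphic functions on $X$ whose largest
modulus is less than $1$ on $K(r)_b$ and greater than $1$ on $\{\tau=r'(b)\}$. High powers of them,
together with a small multiple of an embedding of $(X,J_b)$, form a map satisfying (2) and (3) at $b$.
Extend it by Proposition \ref{prop:extension}. Both conditions persist near $b$. We thus obtain maps
$G^\alpha\in\cO_J^{N_\alpha}$ and a locally finite partition of unity $\{\chi_\alpha\}$ on $B$ such that
$G^\alpha$ satisfies (2) and (3) wherever $\chi_\alpha>0$.

There may be uncountably many indices, so we regroup them by a standard device. For a finite
nonempty set $I$ of indices choose $\alpha(I)\in I$ and put
\[
\chi_I=\max\Big\{0,\ \min_{\alpha\in I}\chi_\alpha-\max_{\alpha\notin I}\chi_\alpha\Big\},
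\]
where an empty maximum is $0$. The sets $\{\chi_I>0\}$ form a locally finite family, those with the same
cardinality $|I|$ are pairwise disjoint, and $\sum_I|I|\chi_I=1$. Divide the coordinates of $\CC^\infty$
into infinite blocks numbered by $\NN$. Place $(|I|\chi_I)^{1/2}G^{\alpha(I)}$ in block number $|I|$, and
let $G$ be the sum of these maps. At each $b$ the nonzero terms occupy different blocks, so
$|G|^2=\sum_I|I|\chi_I|G^{\alpha(I)}|^2$. Conditions (1)--(3) follow.
\end{proof}

The next proposition is the central step.

\begin{proposition}\label{prop:barrier}
Let $r\prec r'$, $\epsilon$ and $A$ be positive functions on $B$. There is $h\in\cO_J^n$ which satisfies
$|h|<\epsilon$ on $K(r)$ and has a barrier of height $A$ between $r$ and $r'$.
\end{proposition}

\begin{proof}
Take $G$ from Proposition \ref{prop:G}. By Proposition \ref{prop:majorant} there is a positive
function $t$ on $B$ such that each point of $B$ has a neighbourhood $U$ and an integer $N\ge n$ with
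$G(U\times X)\subset\CC^N$ and $t>N$ on $U$. With $\Theta_t$ as in Proposition \ref{prop:theta}, put
\[
h^M(b,x)=e^{-2\pi M^2}\,\Theta_{t(b)}\big(MG(b,x)\big),\qquad M>0.
\]
This map is continuous in $(M,b,x)$ and $J_b$-holomorphic in $x$, and
\begin{equation}\label{eq:size}
|h^M|=e^{\pi M^2(|G|^2-2)}\,\|\Theta_t\|(MG).
\end{equation}
Fix $b_0\in B$. We claim that $h^M_b$ has both required properties whenever $b$ is close to $b_0$ and
$M$ is large. Proposition \ref{prop:majorant} then provides a positive function $M(b)$ for which
$h(b,x)=h^{M(b)}(b,x)$ is the desired map.

Near $b_0$, the map $G$ takes values in some $\CC^N$, and $\Theta_{t(b)}|_{\CC^N}$ varies continuously
in some $V(N,q)^n$. So the last factor in \eqref{eq:size} is bounded by a constant $C$, and
$|h^M|\le Ce^{-\pi M^2}$ on $K(r)$. This gives the first property.

If the claim fails, there are $b_\nu\to b_0$, $M_\nu\to\infty$ and connected sets $C_\nu\subset X$ such
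that $|h^{M_\nu}_{b_\nu}|\le A(b_\nu)$ on $C_\nu$, the set $C_\nu$ meets $K(r)_{b_\nu}$, and it
contains a point $x_\nu$ with $\tau(x_\nu)=r'(b_\nu)$. After passing to a subsequence,
\[
x_\nu\to x_0,\qquad M_\nu G(b_\nu,x_\nu)\to a\quad\text{modulo }q\,\ZZ[i]^N
\]
for some $a\in\CC^N$. Choose smooth coordinates around $x_0$, and let $T:\RR^{2n}\to\CC^N$ be the
differential of $G_{b_0}$ at $x_0$. It is injective, and its image is a complex subspace of dimension $n$.
Therefore $\xi\mapsto\Theta_{t(b_0)}(a+T\xi)$ has countably many zeros. Choose $R>0$ such that it has none
on the sphere $|\xi|=R$.

Since $\tau(x_0)=r'(b_0)>r(b_0)$, for large $\nu$ the closed coordinate ball with centre $x_\nu$ and
radius $R/M_\nu$ misses $K(r)_{b_\nu}$. Hence $C_\nu$ contains a point $y_\nu=x_\nu+\xi_\nu/M_\nu$ with
$|\xi_\nu|=R$. We may assume that $\xi_\nu\to\xi$. Continuity of $dG$ gives
\[
M_\nu G(b_\nu,y_\nu)-M_\nu G(b_\nu,x_\nu)\to T\xi,
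\]
and so, by periodicity,
\[
\|\Theta_{t(b_\nu)}\|\big(M_\nu G(b_\nu,y_\nu)\big)\to\|\Theta_{t(b_0)}\|(a+T\xi)>0.
\]
Moreover, $|G(b_\nu,y_\nu)|\to|G(b_0,x_0)|>2$. Now \eqref{eq:size} yields
$|h^{M_\nu}(b_\nu,y_\nu)|\to\infty$, whereas the sequence $A(b_\nu)$ is bounded. This contradiction
proves the claim.
\end{proof}

\begin{theorem}\label{thm:approx}
Let $J$ be tame, let $F_0\in\cO_J^{n+1}$, let $r$ and $\epsilon$ be positive functions on $B$, and let
$\lambda:B\times X\to\RR$ be continuous. There are $F=(h,g)\in\cO_J^n\times\cO_J$ and a positive function
$r'$ on $B$ such that
\[
|F-F_0|<\epsilon\ \text{ on }K(r),\qquad\max\{|h|,\Re g\}>\lambda\ \text{ outside }K(r').
\]
In particular, if $\lambda\ge\tau$, then every $F_b$ is proper.
\end{theorem}

\begin{proof}
Write $F_0=(h_0,g_0)$ and assume that $\epsilon\le1$. Choose $r_1\prec r_2\prec\cdots$ with $r_1\ge r$
and $r_j\ge j$, and put $c_0=1$. Suppose that $h_0,\ldots,h_{j-1}$ and $c_{j-1}$ have been defined.
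Choose a positive function $c_j\ge c_{j-1}$ on $B$ such that
\[
c_j>\lambda\quad\text{and}\quad c_j>1+|h_0+\cdots+h_{j-1}|\quad\text{on }K(r_{j+2}).
\]
Proposition \ref{prop:barrier} gives $h_j\in\cO_J^n$ which satisfies $|h_j|<2^{-j-1}\epsilon$ on
$K(r_j)$ and has a barrier of height $2c_j$ between $r_j$ and $r_{j+1}$.

The series $h=\sum_{j\ge0}h_j$ converges locally uniformly. We have $|h-h_0|<\epsilon/2$ on $K(r_1)$ and
$|h|<c_j$ on $K(r_j)$. On $K(r_{j+1})$ we have $|h-h_j|<c_j$, so there $|h|\le c_j$ implies
$|h_j|\le2c_j$. Thus $h$ satisfies $(a)_j$ and $(b)_j$ for every $j$. Apply Proposition
\ref{prop:reduction} with $\epsilon/2$, and put $r'=r_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for {\rm(a)}$\Rightarrow${\rm(c)}]
Theorem \ref{thm:approx} shows that (a) implies (b). Now let $J$ be any continuous family of Stein
structures, and suppose that for some $N$ there is $F\in\cO_J^N$ with every $F_b$ proper. Fix a compact set
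$K\subset X$ and $b_0\in B$. Choose $C$ and then $s$ so that $|F_{b_0}|<C$ on $K$, $K\subset\{\tau<s\}$,
and $|F_{b_0}|>C$ on $\{\tau=s\}$. These inequalities persist for $b$ near $b_0$, so the
$\cO(X,J_b)$-convex hull of $K$ misses $\{\tau=s\}$. Its part in $\{\tau>s\}$ is then open and closed in
the hull and disjoint from $K$. By the Oka--Weil theorem this part is empty. Hence each of (b) and (c)
implies (a).
\end{proof}

For Theorem \ref{thm:pluri} we need a fact about entire functions of one variable. It is derived from the
planar case of the theorem of Drinovec Drnov\v sek and Kali\v snik.

\begin{proposition}\label{prop:plane}
Let $\omega:B\times\CC\to\RR$ be continuous. There are continuous functions
$\varphi_0,\ldots,\varphi_n:B\times\CC\to\CC$, entire in the second variable, such that at each point
the inequality $\Re\varphi_k>\omega$ fails for at most one $k$.
\end{proposition}

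\begin{proof}
Let $\{J'_b\}_{b\in B}$ be a continuous family of smooth, positively oriented complex structures on
$\RR^2$. In \cite[Theorem 3.2]{DK}, continuous fibrewise holomorphic functions $F_1,F_2$ on $B\times\RR^2$
are constructed which satisfy
\[
\max\{\Re F_1(b,x),\Re F_2(b,x)\}>|x|-2\quad\text{for }|x|\ge1;
\]
the estimate is the last display in the proof of \cite[Proposition 3.1]{DK}. Take a smooth nondecreasing
function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, and put
\[
\sigma_b(z)=z\Big(1+\sum_{j\ge1}m_j(b)\,\chi(|z|^2-j)\Big),\qquad
m_j(b)=2+\max_{|z|^2\le j+1}|\omega(b,z)|.
\]
This is a continuous family of orientation preserving diffeomorphisms of the plane, and
$|\sigma_b(z)|\ge|\omega(b,z)|+2$ for $|z|\ge1$. Let $J'_b$ be the image of the standard structure under
$\sigma_b$. The functions $F_1(b,\sigma_b(z))$ and $F_2(b,\sigma_b(z))$ are entire in $z$. Adding to both a
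large positive function of $b$, to take care of the unit disc, we obtain $a_1,a_2$ with
$\max\{\Re a_1,\Re a_2\}>\omega$ on $B\times\CC$.

Let $\theta=2\pi/(n+1)$. Let $\Sigma\subset\CC$ be the open $\delta$-neighbourhood of $[1,\infty)$, with
$\delta$ so small that the sets $e^{ik\theta}\Sigma$, $0\le k\le n$, are pairwise disjoint. The set
$\Sigma\cup\{\infty\}$ is connected and locally connected. Hence Arakelian's theorem \cite{RR} gives an entire
function $Q$ with $|Q(w)-(1-w)^{1/4}|<1$ on $\CC\setminus\Sigma$, for the principal branch of the root.
Since $\Re(1-w)^{1/4}\ge|1-w|^{1/4}/\sqrt2$, we have
\[
\Re(2Q(w)+3)\ge|1-w|^{1/4}+1\ge|w|^{1/4},\qquad w\notin\Sigma.
\]
Put $\varphi_k=a_2+2Q\big(e^{-ik\theta}(a_1-a_2)^4\big)+3$. Unless $(a_1-a_2)^4\in e^{ik\theta}\Sigma$, we get
$\Re\varphi_k\ge\Re a_2+|a_1-a_2|\ge\max\{\Re a_1,\Re a_2\}>\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pluri}]
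We may assume that $\lambda\ge\tau$. Take $h=(h^1,\ldots,h^n)$, $g$ and $r'$ from Theorem
\ref{thm:approx}. Let $j\in\NN$. On the set $\{|h|\le j\}$ we have $\Re g>\lambda$ outside
$K(\max\{r',j\})$. So there is a positive function $\mu_j$ on $B$ with $\lambda-\Re g<\mu_j$ on
$\{|h|\le j\}$. Choose a continuous function $\omega\ge0$ on $B\times\CC$ such that
$\omega(b,z)\ge\mu_j(b)$ whenever $j-1\le n|z|\le j$. With $\varphi_k$ from Proposition \ref{prop:plane}, put
\[
f_k(b,x)=g(b,x)+\sum_{l=1}^n\varphi_k\big(b,h^l(b,x)\big),\qquad k=0,\ldots,n.
\]
Fix $(b,x)$. Each of the $n$ values $h^l(b,x)$ is exceptional for at most one of the $n+1$ functions
$\varphi_k$. Hence there is $k$ such that $\Re\varphi_k(b,h^l)>\omega(b,h^l)\ge0$ for all $l$. Choose $l$ with
$|h^l|$ maximal, and $j\in\NN$ with $j-1\le n|h^l|\le j$. Then $|h|\le j$, and
$\Re f_k>\Re g+\mu_j>\lambda$ at $(b,x)$.

Since $\lambda\ge\tau$, the maps $(\Re f_0,\ldots,\Re f_n)$ to $\RR^{n+1}$ and $(e^{f_0},\ldots,e^{f_n})$ to
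$(\CC^*)^{n+1}$ are proper on each fibre.
\end{proof}

\section{Construction of embeddings on tame families}\label{sec:embeddings}

Fix a Riemannian metric on $X$ and a map $F\in\cO_J^{n+1}$ given by Theorem \ref{thm:approx} with
$\lambda=\tau$. Each $F_b$ is proper, so its fibres are finite. For $s>0$ put
\[
L(s)=\{(b,x)\in B\times X:|F(b,x)|\le s\}.
\]
This is a closed subset of some $K(r)$, and each $L(s)_b$ is compact and $\cO(X,J_b)$-convex.

For a holomorphic map $H:(X,J_b)\to\CC^N$, let $D(H)$ be the set of all $x\in X$ such that $dH_x$ is not
injective or $H(x)=H(y)$ for some $y\ne x$. If $H$ is proper, then $D(H)$ is a closed analytic set,
since it is the preimage of the support of the coherent sheaf
$\operatorname{coker}(\cO_{\CC^N}\to H_*\cO_X)$. We first add $2n$ functions to $F$ to make this set
discrete, and then $3n$ more to make it empty.

\begin{proposition}\label{prop:discrete}
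There is $u\in\cO_J^{2n}$ such that $D(F_b,u_b)$ is discrete for every $b\in B$.
\end{proposition}

\begin{proof}
We first show that for every $j\in\NN$ and every positive function $A$ on $B$ there is $u_j\in\cO_J^{2n}$
with the following properties.
\begin{enumerate}[\rm (i)]
\item $|u_j|+|du_j|<2^{-j}$ on $L(j+\frac14)$.
\item If $b\in B$ and $v\in\cO(X,J_b)^{2n}$ satisfies $|v|+|dv|\le A(b)$ on $L(j+\frac54)_b$, then no
connected subset of $D(F_b,(u_j)_b+v)$ meets both $L(j)_b$ and $\{|F_b|=j+1\}$.
\end{enumerate}
Take $G$ from Proposition \ref{prop:G} with $L(j+2)\subset K(r')$, and $\Psi$ from Proposition
\ref{prop:theta}. Put
\[
u^M=e^{-\pi M^2(j+1/2)^2}\,\Psi(MF)\,G,\qquad M>0.
\]
By Proposition \ref{prop:majorant} it is enough to prove that $u^M_b$ satisfies (i) and (ii) when $b$
is close to a given point $b_0$ and $M$ is large. Near $b_0$ only finitely many $\Psi_l$ occur, and they lie in
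a common $V(n+1,q)^{2n}$. Cauchy's estimates give $|\Psi_l(z)|+|d\Psi_l(z)|\le Ce^{\pi(|z|+1)^2}$, which
implies (i).

Suppose that (ii) fails for $b_\nu\to b_0$ and $M_\nu\to\infty$, with maps $v_\nu$ and connected sets
$C_\nu$. Choose $z_\nu\in F_{b_\nu}(C_\nu)$ with $|z_\nu|=j+1$. We pass to subsequences as needed.
Thus $z_\nu\to z_0$, and $M_\nu z_\nu\to a$ modulo $q\,\ZZ[i]^{n+1}$ for some $a\in\CC^{n+1}$. The set
$Y=F_{b_0}^{-1}(z_0)$ is finite. Let $\mathcal S$ be the finite collection of complex subspaces
\[
dG_{b_0}(T_yX)\quad\text{and}\quad\CC\,\big(G_{b_0}(y)-G_{b_0}(y')\big),\qquad y,y'\in Y.
\]
Choose $R>0$ such that the sphere $|z-a|=R$ misses the countable set $\bigcup_{S\in\mathcal S}Z(S)$.
The connected set $F_{b_\nu}(C_\nu)$ contains $z_\nu$ and a point of norm at most $j$. So for large $\nu$
there is $y_\nu\in C_\nu$ with
\[
F(b_\nu,y_\nu)=z_\nu+\xi_\nu/M_\nu,\qquad|\xi_\nu|=R.
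\]
We may assume that $\xi_\nu\to\xi$ and $y_\nu\to y\in Y$.

Let $H_\nu=(F_{b_\nu},u^{M_\nu}_{b_\nu}+v_\nu)$. Since $y_\nu\in D(H_\nu)$, we may assume that one of the
following cases occurs for all $\nu$.
\begin{itemize}
\item There is a unit vector $e_\nu\in T_{y_\nu}X$ with $dH_\nu(e_\nu)=0$. For a map $f$ on $X$, put
$\delta_\nu f=df(e_\nu)$.
\item There is $y'_\nu\ne y_\nu$ with $H_\nu(y'_\nu)=H_\nu(y_\nu)$, and $y'_\nu\to y'\in Y$. Put
$\delta_\nu f=(f(y_\nu)-f(y'_\nu))/\dist(y_\nu,y'_\nu)$.
\end{itemize}
In both cases $\delta_\nu F_{b_\nu}=0$. With $c_\nu=\delta_\nu G_{b_\nu}$, the equation
$\delta_\nu H_\nu=0$ therefore gives
\begin{equation}\label{eq:cancel}
e^{-\pi M_\nu^2(j+1/2)^2}\,\Psi(M_\nu z_\nu+\xi_\nu)\,c_\nu=-\delta_\nu v_\nu.
\end{equation}
The right hand side is bounded, because a fixed neighbourhood of $Y$ lies in $L(j+\frac54)_{b_\nu}$ for
large $\nu$. The vectors $c_\nu$ converge to some $c$. In the first case, and in the second case if $y=y'$,
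the limit is the image of a unit vector in $T_yX$ under $dG_{b_0}$. Otherwise it is a positive multiple of
$G_{b_0}(y)-G_{b_0}(y')$. So $c$ is a nonzero vector in a member of $\mathcal S$, and $\Psi(a+\xi)c\ne0$.
The norm of the left hand side of \eqref{eq:cancel} is
\[
\exp\Big(\pi M_\nu^2\big(|z_\nu+\xi_\nu/M_\nu|^2-(j+\tfrac12)^2\big)\Big)\,
\|\Psi(\cdot)c_\nu\|(M_\nu z_\nu+\xi_\nu).
\]
The first factor tends to infinity, and the second tends to $\|\Psi(\cdot)c\|(a+\xi)>0$. This contradiction
proves (ii).

Now choose $u_1,u_2,\ldots$ inductively, taking at step $j$ a function $A$ with
$A\ge1+\sum_{l<j}(|u_l|+|du_l|)$ on $L(j+\frac54)$. By (i), $u=\sum_ju_j$ belongs to $\cO_J^{2n}$, and (ii)
applies to $v=(u-u_j)_b$ for all $j$ and $b$. An irreducible component of $D(F_b,u_b)$ of positive dimension
would be connected, closed and noncompact. As $F_b$ is proper, it would meet both $L(j)_b$ and
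$\{|F_b|=j+1\}$ for large $j$, contrary to (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(a)}$\Rightarrow${\rm(c)}]
Let $H=(F,u)\in\cO_J^{3n+1}$, with $u$ from Proposition \ref{prop:discrete}. The requirement that a further
map should separate the points and tangent vectors identified by $H$ is not convex. We make it convex by
comparison with a fixed smooth map.

The Stein manifold $X$ has the homotopy type of a CW complex of dimension at most $n$, and the space of
linear injections $\RR^{2n}\to\RR^{3n}$ is $(n-1)$-connected. So $TX$ embeds in the trivial real bundle of
rank $3n$, and by Hirsch's theorem \cite{Hirsch} there is a smooth immersion $X\to\RR^{3n}$. In the Whitney
topology, immersions form an open set, and injective maps $X\to\RR^{6n}$ are dense because $6n\ge4n+1$
\cite[Chapter II, \S5]{GG}. Hence there is an injective smooth map
\[
\psi=\iota+i\kappa:X\to\CC^{3n}
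\]
whose real part $\iota$ is an immersion. The set $\{(x,y):x\ne y,\ \iota(x)=\iota(y)\}$ is closed in
$X\times X$. Choose a continuous function $\beta:X\times X\to[0,1]$ equal to $1$ on this set and to $0$ near
the diagonal. Write $\Delta f=f(x)-f(y)$, and for $w:X\to\CC^{3n}$ put
\[
P_w(x,y)=\langle\Delta\Re w,\Delta\iota\rangle+\beta(x,y)\langle\Delta\Im w,\Delta\kappa\rangle.
\]
Then $P_\psi=|\Delta\iota|^2+\beta|\Delta\kappa|^2$ is positive off the diagonal. For $j\in\NN$ and $b\in B$,
consider the following conditions on $w\in\cO(X,J_b)^{3n}$:
\begin{enumerate}
\item[$(c)_j$] $2P_w(x,y)>P_\psi(x,y)$ for all distinct $x,y\in L(j)_b$ with $H_b(x)=H_b(y)$,
\item[$(d)_j$] $2\langle\Re\,dw(e),d\iota(e)\rangle>|d\iota(e)|^2$ for all nonzero $e\in\ker dH_b$ based at
points of $L(j)_b$.
\end{enumerate}

These conditions are convex in $w$. Taken together they are also open in $b$. Indeed, let $w\in\cO_J^{3n}$,
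and suppose that one of them fails along a sequence $b_\nu\to b_0$. A failure of $(d)_j$ at unit vectors
passes to the limit. So does a failure of $(c)_j$ at pairs $(x_\nu,y_\nu)$ with distinct limits. If the pairs
have a common limit, then $\beta(x_\nu,y_\nu)=0$ for large $\nu$. In local coordinates, a subsequence of
$(x_\nu-y_\nu)/|x_\nu-y_\nu|$ converges to a nonzero vector $e\in\ker dH_{b_0}$. Dividing the inequality
$2P_w\le P_\psi$ by $|x_\nu-y_\nu|^2$, we see that $(d)_j$ fails at $b_0$ for this vector.

We construct $w_j\in\cO_J^{3n}$, $j\in\NN$, which satisfy $(c)_j$ and $(d)_j$ for all $b$, and such that
$|w_j-w_{j-1}|<2^{-j}$ on $L(j-1)$. Here we set $w_0=0$ and $L(0)=\emptyset$. By Proposition
\ref{prop:convex}, it is enough to find $w_j$ for a fixed $b$. The set $D=D(H_b)\cap L(j)_b$ is finite. At the
points of $D\cap L(j-1)_b$ we prescribe the $1$-jets of $(w_{j-1})_b$. At the other points $x\in D$ we prescribe
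the value $\psi(x)$ and the $J_b$-linear differential $d\iota_x-i\,d\iota_x\circ J_b$. Since $L(j-1)_b$ is
holomorphically convex, the Oka--Weil theorem with interpolation gives a holomorphic map on $(X,J_b)$ which has
these jets and is arbitrarily close to $(w_{j-1})_b$ on $L(j-1)_b$. Conditions $(c)_j$ and $(d)_j$ involve only
the $1$-jets on $D$. Two points with the same image under $H_b$ have the same image under $F_b$, so they lie
both inside or both outside $L(j-1)_b$. Inside, the conditions hold by induction, and outside they hold by the
choice of the jets.

The sequence $w_j$ converges locally uniformly to a map $w\in\cO_J^{3n}$. It satisfies $(c)_j$ and $(d)_j$ for
all $j$ and $b$, with $\ge$ in place of $>$. The right hand sides are positive, so $w_b$ separates any two points
identified by $H_b$, and $dw_b$ is injective on $\ker dH_b$. Thus
\[
E=(F,u,w):B\times X\to\CC^{6n+1}
\]
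is an injective holomorphic immersion on every fibre. Each $E_b$ is proper because $F_b$ is.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} A. Alarc\'on and F. Forstneri\v c, \emph{Families of proper minimal surfaces}, arXiv:2605.19883.

\bibitem{AL} A. Alarc\'on and F. J. L\'opez, \emph{Minimal surfaces in $\RR^3$ properly projecting into $\RR^2$},
J. Differential Geom. 90 (2012), 351--381.

\bibitem{AW} R. B. Andrist and E. F. Wold, \emph{Riemann surfaces in Stein manifolds with the density property},
Ann. Inst. Fourier 64 (2014), 681--697.

\bibitem{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem{Bishop} E. Bishop, \emph{Mappings of partially analytic spaces}, Amer. J. Math. 83 (1961), 209--242.

\bibitem{Demailly} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{Donaldson} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry},
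J. Differential Geom. 44 (1996), 666--705.

\bibitem{DK} B. Drinovec Drnov\v sek and J. Kali\v snik, \emph{Families of proper holomorphic maps},
arXiv:2511.11188.

\bibitem{EG} Y. Eliashberg and M. Gromov, \emph{Embeddings of Stein manifolds of dimension $n$ into the affine
space of dimension $3n/2+1$}, Ann. of Math. 136 (1992), 123--135.

\bibitem{FDensity} F. Forstneri\v c, \emph{Proper holomorphic immersions into Stein manifolds with the density
property}, arXiv:1703.08594.

\bibitem{FRunge} F. Forstneri\v c, \emph{Runge and Mergelyan theorems on families of open Riemann surfaces},
arXiv:2412.04608.

\bibitem{FG} F. Forstneri\v c and J. Globevnik, \emph{Proper holomorphic discs in $\CC^2$},
Math. Res. Lett. 8 (2001), 257--274.

\bibitem{FL} F. Forstneri\v c and F. L\'arusson, \emph{New examples of tame families of Stein manifolds},
arXiv:2609.24484.

\bibitem{FS} F. Forstneri\v c and \'A. E. Sigur{\dh}ard\'ottir, \emph{The Oka principle for tame families of Stein
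manifolds}, arXiv:2510.25887.

\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable mappings and their singularities}, Springer, 1973.

\bibitem{Hirsch} M. W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. 93 (1959), 242--276.

\bibitem{Michael} E. Michael, \emph{A selection theorem}, Proc. Amer. Math. Soc. 17 (1966), 1404--1406.

\bibitem{Narasimhan} R. Narasimhan, \emph{Imbedding of holomorphically complete complex spaces},
Amer. J. Math. 82 (1960), 917--934.

\bibitem{RR} J.-P. Rosay and W. Rudin, \emph{Arakelian's approximation theorem},
Amer. Math. Monthly 96 (1989), 432--434.

\bibitem{Schurmann} J. Sch\"urmann, \emph{Embeddings of Stein spaces into affine spaces of minimal dimension},
Math. Ann. 307 (1997), 381--399.

\end{thebibliography}

\end{document}
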